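\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rmk}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\wks}{\stackrel{*}{\rightharpoonup}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{\textsc{\Large\textbf{A short proof of the fast rotation limit for non-homogeneous fluids in thin domains}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

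\begin{document}
\maketitle

\subsubsection*{Abstract}
{\footnotesize Bravin and Fanelli determined the low Rossby number limit of the density-dependent incompressible Navier-Stokes-Coriolis system in a slab of vanishing thickness, with Navier-slip boundary conditions and a non-constant reference density $\rho_0$. We give a short, self-contained proof of their theorem under the same hypotheses. The convective term is handled by one enstrophy identity and weak compactness in $L^{6/5}$. The multiplier $\Gamma$ in the limit equation turns out to be a function, with $\Gamma\nabla\rho_0\in L^{6/5}$. An example shows that $\Gamma$ cannot always be taken to be a distribution across a flat critical point of $\rho_0$, so this clause of the original statement must be understood in the weighted sense used in its proof.}

\paragraph*{\small 2020 Mathematics Subject Classification:}{\footnotesize 35B25 (primary); 35B40, 35Q86, 76U05 (secondary).}

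\paragraph*{\small Keywords:}{\footnotesize rotating fluids; variable density; thin domain; Ekman pumping; compensated compactness.}

\section{Introduction}

This note concerns a thin layer of viscous incompressible fluid, of variable density, in rapid rotation. Such a layer is a basic model for large-scale oceanic motion. We first write down the equations, then recall what is known about their singular limit.

\subsection{Formulation of the problem}

Let $\e\in\,]0,1]$ be the Rossby number, which tends to $0$ along a sequence. The fluid fills the slab $\Omega_\e:=\R^2\times\,]-\ell_\e,\ell_\e[\,$, where $\ell_\e\searrow0^+$. Its density $\rho_\e\geq0$, velocity $u_\e$ and pressure $\pi_\e$ obey
\begin{equation}\label{eq:sys}
\left\{\begin{array}{l}
\pa_t\rho_\e+\dv(\rho_\e u_\e)=0\\[.5ex]
\pa_t(\rho_\e u_\e)+\dv(\rho_\e u_\e\otimes u_\e)-\Delta u_\e+\dfrac1\e\nabla\pi_\e+\dfrac1\e\,e_3\times\rho_\e u_\e=0\\[.5ex]
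\dv u_\e=0\,,
\end{array}\right.
\end{equation}
with $(\rho_\e,\rho_\e u_\e)_{|t=0}=(\rho^{in}_\e,m^{in}_\e)$. On $\pa\Omega_\e$, with outer normal $n$, we prescribe the Navier-slip conditions
\begin{equation}\label{eq:bc}
u_\e\cdot n=0\,,\qquad\qquad (\mathbb D u_\e)n\times n=-\alpha_\e\,u_\e\times n\,.
\end{equation}
Here $\mathbb Du$ is the symmetrised gradient and $\alpha_\e\geq0$. The initial densities are perturbations of a non-constant profile $\rho_0(x_1,x_2)$, and $\lambda_\e:=\alpha_\e/\ell_\e$ has a finite limit $\lambda$. The problem is to describe the vertical averages of $\rho_\e$ and $u_\e$ as $\e\to0^+$.

\subsection{Previous results}

For homogeneous rotating fluids we refer to \cite{CDGG}. Our problem belongs to a class in which the penalised operator has variable coefficients, and which is treated by compensated compactness. That method was introduced by Lions and Masmoudi \cite{LM} for the incompressible limit. Gallagher and Saint-Raymond \cite{GSR} adapted it to fluids with a variable rotation vector.

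Fanelli and Gallagher \cite{FG} studied the planar version of \eqref{eq:sys}. They found that subtracting the mass equation, divided by $\e$, from the curl of the momentum equation removes the singular term. This bounds $(\rho_\e-\rho_0)/\e$ in a negative Sobolev space and leads to an underdetermined limit equation. Cobb and Fanelli \cite{CF} extended the analysis to magnetohydrodynamics.

Bravin and Fanelli \cite{BF} then treated the thin slab, where boundary friction produces an Ekman damping term. Their main result, Theorem 3.1 of \cite{BF}, is the subject of this note. Most of its proof deals with the convective term. It uses a regularised system of two wave equations, commutator estimates, product laws in Besov spaces, cut-offs near the critical points of $\rho_0$, and a non-concentration argument for two successive limits of measures.

\subsection{Overview of the main results}

We keep the general scheme of \cite{FG} and \cite{BF}: vertical averaging, the cancellation just recalled, and an algebraic decomposition of the convective term. Let $v_\e$ be the averaged horizontal velocity and $w_\e=\rho_0v_\e$. Up to a gradient, $\dv(\rho_0v_\e\otimes v_\e)$ equals a field $G_\e$ such that
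\[
G_\e\cdot\nabla^\perp\rho_0=\curl w_\e\,\dv w_\e\,.
\]
Three observations replace the tools listed above.
\begin{enumerate}[(1)]
\item The product $\curl w_\e\,\dv w_\e$ tends weakly to $0$ because of the vorticity equation alone: one multiplies that equation by the vorticity. This is a computation in the spirit of \cite{LM} and \cite{GSR}.
\item The fields $G_\e$ are bounded in $L^{6/5}$ in time and space. We can therefore take their weak limit first and divide by $|\nabla\rho_0|$ afterwards. The critical points of $\rho_0$ then enter only in the last line of the argument, and no measures appear.
\item One elementary estimate replaces the true density by $\rho_0$ in all the products.
\end{enumerate}
No lemma of the works above is used in the proof.

Two clauses of the printed statement in \cite{BF} say more than is proved there: that the multiplier is a distribution on the whole space, and that the density fluctuation is bounded globally in time. Remark \ref{r:compare} explains how we read them. We show that the first one fails in general if taken literally.

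\subsubsection*{Structure of the paper}

Section \ref{s:results} contains the hypotheses and the statements. Uniform bounds are derived in Section \ref{s:bounds}, and the main theorem is proved in Section \ref{s:proof}. Section \ref{s:mult}, which is not needed for that proof, examines the multiplier near the critical points of $\rho_0$.

\section{The fast rotation limit: main results}\label{s:results}

\paragraph{Notation.}
We write $x=(x_h,x_3)$ and $u=(u_h,u_3)$. For a function $g$ on $\Omega_\e$ we set
\[
\ol g:=\frac1{2\ell_\e}\int_{-\ell_\e}^{\ell_\e}g\,dx_3\,,\qquad
\|g\|_\e^2:=\frac1{2\ell_\e}\int_{\Omega_\e}|g|^2\,,\qquad
g^\pm:=g_{|x_3=\pm\ell_\e}\,.
\]
Differential operators applied to functions of $x_h$ are the planar ones. We put $a^\perp=(-a_2,a_1)$ and $\curl a=\pa_1a_2-\pa_2a_1$. When no domain is indicated, spaces and integrals refer to $\R^2$, and $\iint$ is the integral over $\R_+\times\R^2$. We abbreviate $L^p([0,T];X)$ to $L^p_TX$. Since $\R_+=[0,+\infty[\,$, test functions on $\R_+\times\R^2$ need not vanish at $t=0$. Constants never depend on $\e$.

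\subsection{Assumptions on the data and weak solutions}

We work under the hypotheses of \cite{BF}.
\begin{enumerate}[({A}1)]
\item One has $\rho^{in}_\e=\rho_0+\e r^{in}_\e$, where $\rho_0\in C^2\cap W^{2,\infty}$, $0\leq\rho_0\leq\rho^*$ and $0\leq\rho^{in}_\e\leq2\rho^*$. Moreover, $\ol{r^{in}_\e}\wks r^{in}_0$ in $L^\infty\cap H^{-2}$.
\item The field $m^{in}_\e\in L^2(\Omega_\e)$ vanishes where $\rho^{in}_\e$ does, and $\|m^{in}_\e/\sqrt{\rho^{in}_\e}\|_\e\leq C$. Moreover, $\ol{m^{in}_{\e,h}}\wk m^{in}_0$ in $L^2$.
\item For some $\delta>0$, one has $\|(\rho^{in}_\e)^{-1/2}\,\one_{\{\rho^{in}_\e\leq\delta\}}\|_\e\leq C$.
\item One has $\nabla\rho_0\neq0$ almost everywhere.
\end{enumerate}
Condition (A4) is equivalent to the requirement in \cite{BF} that, in each compact set, the measure of $\{|\nabla\rho_0|\leq s\}$ tends to $0$ with $s$. The notion of solution is also that of \cite{BF}, where existence is established.

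\begin{defin}\label{d:weak}
A \emph{global finite energy weak solution} of \eqref{eq:sys}-\eqref{eq:bc} is a pair $(\rho_\e,u_\e)$ with the following properties.
\begin{enumerate}[(i)]
\item For all $T>0$, one has $0\leq\rho_\e\in L^\infty_TL^\infty(\Omega_\e)$ and $u_\e\in L^\infty_TL^2(\Omega_\e)\cap L^2_TH^1(\Omega_\e)$. Also $\dv u_\e=0$ and $u_{\e,3}^\pm=0$.
\item For all $\beta\in C^1_b(\R)$ and $\vp\in C^\infty_c(\R_+\times\ol{\Omega_\e})$,
\[
-\int_0^\infty\!\!\int_{\Omega_\e}\beta(\rho_\e)\,(\pa_t\vp+u_\e\cdot\nabla\vp)=\int_{\Omega_\e}\beta(\rho^{in}_\e)\,\vp(0)\,.
\]
\item For all $\psi\in C^\infty_c(\R_+\times\ol{\Omega_\e};\R^3)$ with $\dv\psi=0$ and $\psi_3^\pm=0$,
\begin{multline*}
\int_0^\infty\!\!\int_{\Omega_\e}\Big(-\rho_\e u_\e\cdot\pa_t\psi+(\nabla u_\e-\rho_\e u_\e\otimes u_\e):\nabla\psi+\frac1\e\,e_3\times\rho_\e u_\e\cdot\psi\Big)\\
+2\alpha_\e\int_0^\infty\!\!\int_{\pa\Omega_\e}u_\e\cdot\psi=\int_{\Omega_\e}m^{in}_\e\cdot\psi(0)\,.
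\end{multline*}
\item Set $D_\e:=\big(\|\nabla u_\e\|_\e^2+\lambda_\e\|u_\e^+\|_{L^2}^2+\lambda_\e\|u_\e^-\|_{L^2}^2\big)^{1/2}$. For almost every $t$,
\[
\frac12\|\sqrt{\rho_\e}\,u_\e(t)\|_\e^2+\int_0^tD_\e^2\leq\big\|m^{in}_\e/\sqrt{\rho^{in}_\e}\big\|_\e^2\,.
\]
\end{enumerate}
\end{defin}

\subsection{Statement of the main results}

The limit equation contains a term $\curl(\rho_0\nabla\Gamma)$. Two integrations by parts give its weak form,
\begin{equation}\label{eq:pairing}
\big\langle\curl(\rho_0\nabla\Gamma),\vp\big\rangle=\big\langle\Gamma,\nabla\rho_0\cdot\nabla^\perp\vp\big\rangle\,.
\end{equation}
We take \eqref{eq:pairing} as the definition of this term. It makes sense, in particular, for any measurable $\Gamma$ such that $\Gamma\nabla\rho_0$ is locally integrable.

\begin{thm}\label{t:main}
Assume {\rm(A1)--(A4)}, $\ell_\e\searrow0^+$ and $\lambda_\e\to\lambda\in[0,+\infty[\,$. Let $(\rho_\e,u_\e)$ be global finite energy weak solutions, and set $\sigma_\e:=(\rho_\e-\rho_0)/\e$.

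Then there exist $\sigma\in L^\infty_{\rm loc}(\R_+;H^{-2})$, with $\|\sigma(t)\|_{H^{-2}}\leq C(1+\sqrt t)$, and a planar field $u\in L^2_{\rm loc}(\R_+;H^1)$, with $\dv u=\dv(\rho_0u)=0$, such that along a subsequence and for every $T>0$:
\begin{enumerate}[(a)]
\item $\ol{\rho_\e}\wks\rho_0$ in $L^\infty([0,T]\times\R^2)$, and $\ol{\rho_\e}\to\rho_0$ in $C^0([0,T];L^p_w(E))$ for all compact $E\subset\R^2$ and $1\leq p<+\infty$;
\item $\ol{u_{\e,h}}\wk u$ in $L^2_TH^1$;
\item $\ol{u_{\e,3}}\to0$ in $L^2_TL^2$;
\item $\ol{\sigma_\e}\wks\sigma$ in $L^\infty_TH^{-2}$.
\end{enumerate}
Moreover, there is a measurable function $\Gamma$, with $\Gamma\nabla\rho_0\in(L^1\cap L^{6/5})([0,T]\times\R^2)$ for all $T>0$, such that $\omega:=\curl u$ and $\eta:=\curl(\rho_0u)$ satisfy in the weak sense
\begin{equation}\label{eq:limit}
\left\{\begin{array}{l}
\pa_t(\eta-\sigma)+2\lambda\,\omega-\Delta\omega+\curl(\rho_0\nabla\Gamma)=0\\[.5ex]
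(\eta-\sigma)_{|t=0}=\curl m^{in}_0-r^{in}_0\,.
\end{array}\right.
\end{equation}
\end{thm}

The function $\Gamma$ is locally integrable, hence a distribution, on $\R_+\times\{\nabla\rho_0\neq0\}$, whose complement is closed and negligible. Equation \eqref{eq:limit} holds on all of $\R_+\times\R^2$. The next statement addresses whether $\Gamma$ itself can be chosen to be a distribution across the critical set.

\begin{prop}\label{p:mult}
\begin{enumerate}[(i)]
\item If every critical point of $\rho_0$ is non-degenerate, then \eqref{eq:limit} also holds with $\Gamma$ replaced by a distribution of order at most one on $\R_+\times\R^2$.
\item There exist a smooth $\rho_0$ with a single critical point, data satisfying {\rm(A1)--(A4)} and corresponding solutions for which \eqref{eq:limit} holds with no $\Gamma\in\mathcal D'(\R_+\times\R^2)$, whichever subsequence is chosen.
\end{enumerate}
\end{prop}

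\begin{rmk}\label{r:compare}
Theorem \ref{t:main} is Theorem 3.1 of \cite{BF}, with the following two clarifications.

First, $\Gamma$ is called there a distribution on $\R_+\times\R^2$. In the proof (Proposition 5.7 of \cite{BF}), one of its summands is defined as a measure divided by $|\nabla\rho_0|$, and is used only through \eqref{eq:pairing}. What is obtained is thus that $\Gamma|\nabla\rho_0|$ is a measure. Theorem \ref{t:main} gives this, with a density in $L^{6/5}$. By Proposition \ref{p:mult}, the literal reading is correct for Morse profiles and false in general.

Second, the statement in \cite{BF} has $\sigma\in L^\infty(\R_+;H^{-2})$, while the bound proved there (Proposition 5.1) is local in time, as is (d). We prove the local bound, with an explicit growth rate. We do not claim the global one.
\end{rmk}

\section{Uniform bounds and consequences}\label{s:bounds}

The whole proof is written in terms of the planar quantities
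\[
v_\e:=\ol{u_{\e,h}}\,,\qquad m_\e:=\ol{\rho_\e u_{\e,h}}\,,\qquad K_\e:=\ol{\rho_\e u_{\e,h}\otimes u_{\e,h}}\,,\qquad w_\e:=\rho_0v_\e\,.
\]
Note that $\dv v_\e=0$, because $\dv u_\e=0$ and $u^\pm_{\e,3}=0$.

For $0<\theta\leq1$, let $J_\theta$ be convolution on $\R^2$ with a standard even mollifier at scale $\theta$. It is self-adjoint on $L^2$, and for $p\in\{1,2\}$, $s\in\R$, $k\in\mathbb N$,
\[
\|g-J_\theta g\|_{L^p}\leq C\theta\|\nabla g\|_{L^p}\,,\quad
\|J_\theta g\|_{L^2}\leq C\theta^{-1}\|g\|_{L^1}\,,\quad
\|J_\theta g\|_{H^{s+k}}\leq C\theta^{-k}\|g\|_{H^s}\,.
\]
We also use the planar Gagliardo-Nirenberg inequalities
\begin{equation}\label{eq:GN}
\|g\|_{L^3}^3\leq C\|g\|_{L^2}^2\|\nabla g\|_{L^2}\,,\qquad\qquad \|g\|_{L^4}^2\leq C\|g\|_{L^2}\|\nabla g\|_{L^2}\,.
\end{equation}

\subsection{Consequences of the finite energy condition}

We begin with a standard property of renormalised solutions. If $\beta:\R_+\to[0,+\infty]$ is lower semicontinuous, then
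\begin{equation}\label{eq:casimir}
\int_{\Omega_\e}\beta(\rho_\e(t))\leq\int_{\Omega_\e}\beta(\rho^{in}_\e)\qquad\text{for almost every }t\,.
\end{equation}
By monotone convergence, it suffices to check this for $0\leq\beta\in C^1_b$. In Definition \ref{d:weak}(ii), take a function of time multiplied by $\chi(x_h/R)$, where $0\leq\chi\leq1$ is a cut-off equal to $1$ on the unit disc. The $L^2$ norm of the gradient of $\chi(\cdot/R)$ does not depend on $R$. Hence the flux term is bounded by a multiple of $\int_0^t\|u_\e\one_{\{|x_h|\geq R\}}\|_\e$, which vanishes as $R\to+\infty$. Fatou's lemma gives \eqref{eq:casimir}.

\begin{lemma}\label{l:bounds}
One has $\int_0^\infty D_\e^2\leq C$. At almost every time, $0\leq\rho_\e\leq2\rho^*$ and
\begin{gather}
\|\sqrt{\rho_\e}u_\e\|_\e+\|m_\e\|_{L^2}+\|K_\e\|_{L^1}\leq C\,,\label{eq:b1}\\
\sup_{|x_3|\leq\ell_\e}\|u_\e(\cdot,x_3)-\ol{u_\e}\|_{L^2}\leq2\ell_\e D_\e\,,\label{eq:b2}\\
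\|v_\e\|_{H^1}+\|u_\e\|_\e\leq C(1+D_\e)\,,\qquad\quad \|v_\e\|_{L^3}^3+\|K_\e\|_{L^2}\leq C(D_\e+D_\e^2)\,.\label{eq:b3}
\end{gather}
\end{lemma}

\begin{proof}
The bound on $\rho_\e$ is \eqref{eq:casimir} with $\beta(s)=\one_{\{s>2\rho^*\}}$. The energy inequality then gives the bound on $D_\e$ and \eqref{eq:b1}. Any two horizontal slices of $u_\e$ differ in $L^2$ by at most $\int_{-\ell_\e}^{\ell_\e}\|\pa_3u_\e\|_{L^2}\,dx_3\leq2\ell_\e D_\e$, whence \eqref{eq:b2}.

To control the velocity near vacuum we split it as in \cite{Lions} and \cite{BF}. By (A3) and \eqref{eq:casimir} with $\beta(s)=s^{-1}\one_{\{s<\delta\}}$, we have $\|\rho_\e^{-1/2}\one_{\{\rho_\e<\delta\}}\|_\e\leq C$. So \eqref{eq:b1} and the Cauchy-Schwarz inequality give
\[
\big\|\ol{u_\e\one_{\{\rho_\e<\delta\}}}\big\|_{L^1}+\big\|\ol{u_\e\one_{\{\rho_\e\geq\delta\}}}\big\|_{L^2}\leq C\,.
\]
We now argue as for Nash's inequality. Since $\|\nabla\ol{u_\e}\|_{L^2}\leq D_\e$,
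\[
\|\ol{u_\e}\|_{L^2}\leq\|\ol{u_\e}-J_\theta\ol{u_\e}\|_{L^2}+\|J_\theta\ol{u_\e}\|_{L^2}\leq C(\theta D_\e+\theta^{-1})\,.
\]
The choice $\theta=(1+D_\e)^{-1/2}$ yields $\|\ol{u_\e}\|_{L^2}^2\leq C(1+D_\e)$. Together with \eqref{eq:b2} and \eqref{eq:GN}, this proves the bounds on $v_\e$ and $u_\e$ in \eqref{eq:b3}. Finally, Minkowski's inequality and \eqref{eq:GN} on each slice give
\[
\|K_\e\|_{L^2}\leq C\,\ol{\|u_\e(\cdot,x_3)\|_{L^4}^2}\leq C\|u_\e\|_\e\|\nabla u_\e\|_\e\leq C(1+D_\e)D_\e\,.\qedhere
\]
\end{proof}

\subsection{The averaged system}

Let $\vp\in C^\infty_c(\R_+\times\R^2)$. Test the mass equation with $\vp/(2\ell_\e)$, taking $\beta(s)=s$ on $[0,2\rho^*]$. Test the momentum equation with $(\nabla^\perp\vp,0)/(2\ell_\e)$. Set $\eta_\e:=\curl m_\e$. Since $\curl m_\e^\perp=\dv m_\e$, we obtain the weak form of
\begin{equation}\label{eq:waves}
\e\,\pa_t\ol{\sigma_\e}+\dv m_\e=0\,,\qquad\qquad \e\,\pa_t\eta_\e+\dv m_\e=\e f_\e\,,
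\end{equation}
with initial data $\ol{r^{in}_\e}$ and $\eta^{in}_\e:=\curl\ol{m^{in}_{\e,h}}$, where
\begin{equation}\label{eq:f}
f_\e:=\Delta\curl v_\e-\curl\dv K_\e-\lambda_\e\curl\big(u^+_{\e,h}+u^-_{\e,h}\big)\,.
\end{equation}
We have $\lambda_\e\|u_\e^\pm\|_{L^2}\leq\sqrt{\lambda_\e}\,D_\e$, so Lemma \ref{l:bounds} gives
\begin{equation}\label{eq:fbound}
\|\eta_\e\|_{H^{-1}}\leq C\,,\qquad\qquad\|f_\e\|_{H^{-2}}\leq C(D_\e+D_\e^2)\,.
\end{equation}
Following \cite{FG}, we subtract the two equations in \eqref{eq:waves}. For almost every $t$ this gives
\begin{equation}\label{eq:slow}
(\eta_\e-\ol{\sigma_\e})(t)=\eta^{in}_\e-\ol{r^{in}_\e}+\int_0^tf_\e\,,
\end{equation}
and therefore
\begin{equation}\label{eq:sigma}
\|\ol{\sigma_\e}(t)\|_{H^{-2}}\leq C(1+\sqrt t)\,.
\end{equation}

This bound allows us to replace $\rho_\e$ by $\rho_0$ in products.

\begin{lemma}\label{l:replace}
For all $T>0$ and all matrix fields $\Phi\in C^\infty_c(\R_+\times\R^2)$,
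\[
\|m_\e-w_\e\|_{L^2_TH^{-1}}\longrightarrow0\,,\qquad\qquad\iint(K_\e-\rho_0v_\e\otimes v_\e):\Phi\longrightarrow0\,.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:b2} and \eqref{eq:b3},
\[
\|m_\e-\ol{\rho_\e}\,v_\e\|_{L^2}\leq C\ell_\e D_\e\,,\qquad\quad\|K_\e-\ol{\rho_\e}\,v_\e\otimes v_\e\|_{L^1}\leq C\ell_\e(1+D_\e)^2\,.
\]
It remains to treat $d_\e:=\ol{\rho_\e}-\rho_0=\e\,\ol{\sigma_\e}$. If $a,b\in H^1$, then $g=ab$ satisfies $\|\nabla g\|_{L^1}+\|g\|_{L^2}\leq C\|a\|_{H^1}\|b\|_{H^1}$. Thus, for $t\leq T$ and $\theta=\e^{1/3}$,
\[
\Big|\int d_\e\,ab\Big|\leq\|d_\e\|_{L^\infty}\|g-J_\theta g\|_{L^1}+\|d_\e\|_{H^{-2}}\|J_\theta g\|_{H^2}\leq C_T\,\e^{1/3}\|a\|_{H^1}\|b\|_{H^1}\,.
\]
Let $a$ be a component of $v_\e$, which is bounded in $L^2_TH^1$. The first limit follows by letting $b$ range over $H^1$, and the second by taking $b=\Phi_{ij}v_{\e,j}$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

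\subsection{Convergence of the convective term}

The next lemma is the only place where the fast oscillations in time have to be dealt with.

\begin{lemma}\label{l:key}
For every $\phi\in C^\infty_c(\,]0,T[\,\times\R^2)$, one has $\iint\phi\,\curl w_\e\,\dv w_\e\longrightarrow0$.
\end{lemma}

\begin{proof}
Set $a_\e:=\curl w_\e$ and $b_\e:=\dv w_\e=v_\e\cdot\nabla\rho_0$. Then $a_\e$ is bounded in $L^2_TL^2$. Since $\rho_0\in W^{2,\infty}$, the sequence $b_\e$ is bounded in $L^2_TH^1$. Fix $\theta$ and write $J=J_\theta$. We have
\begin{equation}\label{eq:moll}
\iint\phi\,(a_\e b_\e-Ja_\e\,Jb_\e)=\iint a_\e\,(1-J)(\phi b_\e)+\iint\phi\,Ja_\e\,(1-J)b_\e=O(\theta)\,,
\end{equation}
uniformly in $\e$.

By \eqref{eq:waves} and \eqref{eq:fbound}, $J\eta_\e$ belongs to $W^{1,1}([0,T];L^2)$. Apply $J$ to the second equation in \eqref{eq:waves} and multiply by $\phi\,J\eta_\e$. This gives the enstrophy identity
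\[
\iint\phi\,J\eta_\e\,J\dv m_\e=\e\iint\Big(\phi\,J\eta_\e\,Jf_\e+\frac12\,\pa_t\phi\,|J\eta_\e|^2\Big)\,.
\]
The right-hand side tends to $0$ with $\e$, because $J\eta_\e$ is bounded in $L^\infty_TL^2$ and $Jf_\e$ in $L^1_TL^2$. By Lemma \ref{l:replace}, both $J\eta_\e-Ja_\e$ and $J\dv m_\e-Jb_\e$ tend to $0$ in $L^2_TL^2$. Hence $\iint\phi\,Ja_\e\,Jb_\e\to0$. As $\theta$ is arbitrary, \eqref{eq:moll} concludes the proof.
\end{proof}

\begin{prop}\label{p:conv}
There is a function $\Gamma$, with the integrability stated in Theorem \ref{t:main}, such that along a subsequence and for all $\vp\in C^\infty_c(\R_+\times\R^2)$,
\[
\iint K_\e:\nabla\nabla^\perp\vp\longrightarrow\iint\Gamma\,\nabla\rho_0\cdot\nabla^\perp\vp\,.
\]
\end{prop}

\begin{proof}
For a planar field $v\in H^1$ we have the pointwise identities
\begin{gather*}
v\cdot\nabla v=\tfrac12\nabla|v|^2+(\curl v)\,v^\perp\,,\qquad\quad\rho_0\curl v=\curl(\rho_0v)+v^\perp\cdot\nabla\rho_0\,,\\
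(v\cdot\nabla\rho_0)\,v+(v^\perp\cdot\nabla\rho_0)\,v^\perp=|v|^2\,\nabla\rho_0\,.
\end{gather*}
As $\dv v_\e=0$, they give the following form of the decomposition used in \cite{BF}:
\[
\dv(\rho_0v_\e\otimes v_\e)=\tfrac12\nabla\big(\rho_0|v_\e|^2\big)+G_\e\,,\qquad\quad G_\e:=(\curl w_\e)\,v_\e^\perp+\tfrac12|v_\e|^2\,\nabla\rho_0\,.
\]
Now $|G_\e|\leq C(|\nabla v_\e|+|v_\e|)\,|v_\e|$. By \eqref{eq:b3}, on $[0,T]\times\R^2$ the first factor is bounded in $L^2$ and the second in $L^2\cap L^3$. So $G_\e$ is bounded in $L^1\cap L^{6/5}$. After a diagonal extraction, $G_\e\wk G$ in $L^{6/5}([0,T]\times\R^2)$ for every $T$, and $G$ is also integrable on these sets. Lemma \ref{l:replace} then yields
\[
\lim_{\e\to0^+}\iint K_\e:\nabla\nabla^\perp\vp=-\lim_{\e\to0^+}\iint G_\e\cdot\nabla^\perp\vp=-\iint G\cdot\nabla^\perp\vp\,.
\]
Finally, $G_\e\cdot\nabla^\perp\rho_0=\curl w_\e\,\dv w_\e$, so Lemma \ref{l:key} shows that $G\cdot\nabla^\perp\rho_0=0$ almost everywhere. By (A4), $G=-\Gamma\nabla\rho_0$ almost everywhere, with $\Gamma:=-G\cdot\nabla\rho_0/|\nabla\rho_0|^2$.
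\end{proof}

\subsection{Passage to the limit}

The bounds \eqref{eq:b3} and \eqref{eq:sigma} give (b) and (d) after a further extraction, together with $\dv u=0$ and the estimate on $\sigma$. Since $u^\pm_{\e,3}=0$, inequality \eqref{eq:b2} gives (c).

Next, $\pa_t\ol{\rho_\e}=-\dv m_\e\in L^\infty(\R_+;H^{-1})$. Hence $\ol{\rho_\e}$ has a representative such that $t\mapsto\int\ol{\rho_\e}(t)\,g$ is continuous for each $g\in C^\infty_c$. By \eqref{eq:sigma}, this map converges to $\int\rho_0\,g$ uniformly on $[0,T]$. Both facts extend to all $g\in L^1$, because $0\leq\ol{\rho_\e}\leq2\rho^*$. This proves (a).

By Lemma \ref{l:replace}, $m_\e\wk\rho_0u$ in $L^2_TH^{-1}$. Thus $\eta_\e\wk\eta$ in $L^2_TH^{-2}$, and the first equation in \eqref{eq:waves} gives $\dv(\rho_0u)=0$. By \eqref{eq:b2},
\[
\lambda_\e\big(u^+_{\e,h}+u^-_{\e,h}\big)\wk2\lambda\,u\qquad\text{in }L^2_TL^2\,,
\]
whether or not $\lambda$ vanishes. For $\vp\in C^\infty_c(\R_+\times\R^2)$, relations \eqref{eq:f} and \eqref{eq:slow} read
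\begin{multline*}
-\int_0^\infty\big\langle\eta_\e-\ol{\sigma_\e},\pa_t\vp\big\rangle-\iint\Big(\lambda_\e\big(u^+_{\e,h}+u^-_{\e,h}\big)\cdot\nabla^\perp\vp+\curl v_\e\,\Delta\vp\Big)\\
+\iint K_\e:\nabla\nabla^\perp\vp=\big\langle\eta^{in}_\e-\ol{r^{in}_\e},\vp(0)\big\rangle\,.
\end{multline*}
With Proposition \ref{p:conv}, every term converges, and we obtain
\[
-\int_0^\infty\big\langle\eta-\sigma,\pa_t\vp\big\rangle+\iint\omega\,(2\lambda\vp-\Delta\vp)+\iint\Gamma\,\nabla\rho_0\cdot\nabla^\perp\vp=\big\langle\curl m^{in}_0-r^{in}_0,\vp(0)\big\rangle\,.
\]
This is the weak formulation of \eqref{eq:limit}, and Theorem \ref{t:main} is proved.\qed

\section{Proof of Proposition \ref{p:mult}}\label{s:mult}

\subsection{Non-degenerate critical points}

We use Hadamard's finite part. The critical set $Z$ is closed and discrete, and $|\nabla\rho_0(x_h)|\geq c_z|x_h-z|$ near each $z\in Z$, with $c_z>0$. Choose cut-offs $\chi_z$ with disjoint supports, equal to $1$ near $z$. For $\phi\in C^1_c(\R_+\times\R^2)$ put
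\[
P\phi:=\phi-\sum_{z\in Z}\chi_z\,\phi(\cdot,z)\,.
\]
If $\phi$ is supported in a fixed compact set, then $P\phi$ is supported in another fixed compact set and vanishes on $Z$. Hence $|P\phi|\leq C\|\phi\|_{C^1}|\nabla\rho_0|$, and $\phi\mapsto\iint\Gamma\,P\phi$ is a distribution of order at most one. For $\phi=\nabla\rho_0\cdot\nabla^\perp\vp$ we have $P\phi=\phi$, so the pairing \eqref{eq:pairing} is unchanged. This proves (i).

\subsection{A flat critical point}

Define
\[
Q:=x_1^2+2x_2^2\,,\qquad\rho_0:=2-e^{-1/Q}\,,\qquad\Psi:=e^{-Q}\,,\qquad U:=\nabla^\perp\Psi\,.
\]
Then $\rho_0$ is smooth and takes values in $[1,2]$. Its only critical point is the origin, where $\nabla\rho_0$ vanishes to infinite order. The data $\rho^{in}_\e=\rho_0$ and $m^{in}_\e=(\rho_0U,0)$ satisfy (A1)--(A4).

Take any solutions whose kinetic energy does not exceed its initial value:
\begin{equation}\label{eq:sharp}
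\|\sqrt{\rho_\e}\,u_\e(t)\|_\e^2\leq\int\rho_0|U|^2\qquad\text{for almost every }t\,.
\end{equation}
This is part of Leray's inequality in its usual form, which is inherited by limits of Galerkin approximations. For $\alpha_\e=0$ one may simply use the planar solutions of \cite[Subsection 2.2]{FG}, extended independently of $x_3$. They satisfy \eqref{eq:sharp} and are renormalised by \cite{DL}.

\medbreak\noindent\emph{Step 1: the velocity stays close to $U$ for short times, uniformly in $\e$.}
We combine a relative energy estimate with a convexity argument from Arnold's energy-Casimir method \cite{Arnold}. By \eqref{eq:casimir}, $1\leq\rho_\e\leq2$. Write $\Psi=g(\rho_0)$, with $g:[1,2]\to[0,1]$ continuous and increasing. The function $B(s):=\int_1^sg$ is convex and non-negative on $[1,2]$, and $B(\rho_0)\leq\Psi$ is integrable. Convexity and \eqref{eq:casimir} give
\[
\e\int\ol{\sigma_\e}\,\Psi\leq\int\Big(\ol{B(\rho_\e)}-B(\rho_0)\Big)\leq0\,.
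\]
By \eqref{eq:f} and \eqref{eq:b1}, $|\langle f_\e,\Psi\rangle|\leq C(1+D_\e)$. Pairing \eqref{eq:slow} with $\Psi$, we find for almost every $t\leq1$
\[
\int m_\e(t)\cdot U=\int\rho_0|U|^2-\int\ol{\sigma_\e}(t)\,\Psi-\int_0^t\langle f_\e,\Psi\rangle\geq\int\rho_0|U|^2-C\sqrt t\,.
\]
Expanding the square and using \eqref{eq:sharp} and \eqref{eq:sigma}, we get $\|\sqrt{\rho_\e}\,(u_{\e,h}-U)\|_\e^2\leq C(\sqrt t+\e)$. Consequently
\begin{equation}\label{eq:close}
\|K_\e(t)-\ol{\rho_\e}(t)\,U\otimes U\|_{L^1}\leq C\big(t^{1/4}+\e^{1/2}\big)\,.
\end{equation}

\medbreak\noindent\emph{Step 2: the convective term is not flat at the origin.}
Let $\Lambda:=\curl\dv(\rho_0U\otimes U)$. We compute
\[
\curl\dv(U\otimes U)=U\cdot\nabla\Delta\Psi=-e^{-2Q}\,\nabla^\perp Q\cdot\nabla|\nabla Q|^2=-32\,x_1x_2\,e^{-2Q}\,.
\]
Since $\rho_0-2$ vanishes to infinite order at the origin, $\Lambda=-64\,x_1x_2+O(|x_h|^4)$.

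Suppose that \eqref{eq:limit} holds with some $\widetilde\Gamma\in\mathcal D'(\R_+\times\R^2)$. Choose $a\in C^\infty_c(\,]0,1[\,)$ and $b\in C^\infty_c(\R^2)$ with $\int_0^1a=1$ and $\int x_1x_2\,b=1$. For small $s>0$ set
\[
\tau:=s^{28}\,,\qquad\vp_s(t,x_h):=a(t/\tau)\,b(x_h/s)\,,\qquad\phi_s:=\nabla\rho_0\cdot\nabla^\perp\vp_s\,.
\]
Comparing with the equation satisfied by $\Gamma$, and using Proposition \ref{p:conv} and \eqref{eq:close}, we obtain
\[
\langle\widetilde\Gamma,\phi_s\rangle=\lim_{\e\to0^+}\iint K_\e:\nabla\nabla^\perp\vp_s=\iint\Lambda\,\vp_s+O\big(\tau^{5/4}s^{-2}\big)=-64\,s^{32}+O(s^{33})\,.
\]
On the other hand, the functions $\phi_s$ are supported in a fixed compact subset of $\R_+\times\R^2$, on which $\widetilde\Gamma$ has finite order. Because $\nabla\rho_0$ vanishes to infinite order at the origin, $\|\phi_s\|_{C^k}=O(s^N)$ for all $k$ and $N$. Thus $\langle\widetilde\Gamma,\phi_s\rangle=O(s^{33})$. This contradiction proves (ii).\qed

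\end{document}
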